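\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\X}{\mathfrak X}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

\title{Perfect Determinantal Point Processes:\\ Classification, Rigidity and Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olshanski attached a fermionic state to a point process on a one-dimensional lattice and called the process perfect when this state is the quasi-free state of a kernel $K$. Koshida proved that quasi-invariant Schur measures with equal specializations are perfect. We determine all perfect measures: a kernel $K$ occurs if and only if its local density matrices have non-negative entries and $K-K^2$ has rank at most one. The main step shows that this non-negativity alone forces a determinantal process with a projection kernel to be number rigid. As applications, the Fermi sea of any essentially self-adjoint Jacobi operator is quasi-invariant, rigid and perfect, and the only stationary perfect measures are the discrete sine processes. We also prove that distinct gamma kernel measures are mutually singular, which answers a question of Olshanski.
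\end{abstract}

\section{Introduction}

\subsection{Determinantal point processes and quasi-free states}
Let $\X$ be an ordered set isomorphic to $\Z$ or $\mathbb N$, and let $\Omega=\{0,1\}^{\X}$ be the space of its subsets. A non-empty finite interval of $\X$ is called a \emph{window}. Let $K$ be a positive contraction on $\ell^2(\X)$ with matrix $K(x,y)=(e_x,Ke_y)$. We write $M^K$ for the determinantal point process (DPP) whose correlation functions are the principal minors of $K$. For $U,V\subset\X$, the corresponding block of $K$ is $K_{UV}$, and $K_U=K_{UU}$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$.

Let $a_x$, $a_x^*$, $x\in\X$, generate the algebra of canonical anti-commutation relations (CAR). Its gauge-invariant subalgebra $\A$ is the C$^*$-algebra generated by the products $a_x^*a_y$. The quasi-free state $\varphi_K$ on $\A$ is given by
\[
\varphi_K(a_{x_1}^*\cdots a_{x_n}^*a_{y_n}\cdots a_{y_1})=\det[K(y_i,x_j)]_{1\le i,j\le n}.
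\]
The elements $a_x^*a_x$ generate a copy of $C(\Omega)$, on which $\varphi_K$ is integration against $M^K$.

\subsection{Perfect measures}
Let $\Sym$ be the group of finite permutations of $\X$. Olshanski \cite{O20} constructed a homomorphism $p$ from $\Sym$ to the unitary group of $\A$ whose image, together with $C(\Omega)$, generates $\A$. For each $\Sym$-quasi-invariant probability measure $M$, he obtained a representation $\T^M$ of $\A$ on $L^2(\Omega,M)$. In it, $C(\Omega)$ acts by multiplication and
\[
\big(\T^M(p(g))h\big)(\omega)=h(g^{-1}\omega)\Big(\frac{d\,{}^gM}{dM}(\omega)\Big)^{1/2},\qquad g\in\Sym.
\]
The vector state of the constant function $1$ is denoted by $\varphi^M$.

Quasi-invariance is not needed to define this state. An arbitrary probability measure $M$ is absolutely continuous with respect to a quasi-invariant one $\widetilde M$, for instance a mixture of all the measures ${}^gM$. We set
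\begin{equation}\label{eq:state}
\varphi^M(A)=\big(\xi,\T^{\widetilde M}(A)\xi\big),\qquad \xi=(dM/d\widetilde M)^{1/2},\qquad A\in\A.
\end{equation}
By Lemma~\ref{lem:hellinger} below, this does not depend on $\widetilde M$.

\begin{Definition}\label{def:perfect}
A probability measure $M$ is \emph{perfect} if $\varphi^M=\varphi_K$ for a positive contraction $K$. In that case $M=M^K$, and $K$ is called the \emph{canonical kernel} of $M$.
\end{Definition}

Olshanski \cite{O20} proved perfectness for discrete orthogonal polynomial ensembles. He asked whether it survives large-$N$ limits, and showed that it does under technical hypotheses which hold for the discrete sine, Hermite, Laguerre and Jacobi kernels. Koshida \cite[Theorem~1.14]{K21} proved it for quasi-invariant Schur measures with weights proportional to $s_\lambda(\rho)^2$. His method is to realize the state by a Fock vector $\sum_\omega M(\omega)^{1/2}e_\omega$ with non-negative coefficients, so it applies to atomic measures only. For later work in this framework, see Sato \cite{S23} and \cite[Appendix~B]{S25}.

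\begin{Remark}
For quasi-invariant measures, Definition~\ref{def:perfect} is that of \cite{O20}. It is stronger than the definition in \cite{K21}, which also admits quasi-free states that are not gauge-invariant. We do not classify the additional Pfaffian processes allowed by that wider definition.
\end{Remark}

\subsection{Classification}
For a finite set $U\subset\X$, let $\F_U$ be the exterior algebra of $\ell^2(U)$. It has the orthonormal basis $e_\alpha=e_{x_1}\wedge\cdots\wedge e_{x_n}$, where $\alpha=\{x_1>\cdots>x_n\}\subset U$. A matrix $X$ on $\ell^2(U)$ induces an operator $\Lambda(X)$ on $\F_U$ whose entries are the minors of $X$. For a matrix $G$, put
\[
\rho[G]=\det(1-G)\,\Lambda\big(G(1-G)^{-1}\big).
\]
This is a polynomial in the entries of $G$ (see Section~\ref{sec:density}), so it is defined for all $G$. The operator $\rho[K_U]$ is the density matrix of $\varphi_K$ on $U$.

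\begin{Definition}
A positive contraction $K$ is \emph{sign-free} if, for every window $W$, all entries of $\rho[K_W]$ in the basis $\{e_\alpha\}$ are non-negative.
\end{Definition}

When $1-K_W$ is invertible, the condition says that all minors of $K_W(1-K_W)^{-1}$ are non-negative. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $K$ be a positive contraction on $\ell^2(\X)$. The measure $M^K$ is perfect with canonical kernel $K$ if and only if
\[
K\ \text{is sign-free}\qquad\text{and}\qquad \rank(K-K^2)\le1.
\]
Hence $K\mapsto M^K$ is a bijection from the set of such kernels onto the set of perfect measures.
\end{Theorem}

Koshida's theorem on Schur measures is a special case (Section~\ref{sec:schur}). Being sign-free is a closed condition, so Theorem~\ref{thm:main} also settles the question about limits.

\begin{Corollary}\label{cor:limit}
Suppose that the canonical kernels of a sequence of perfect measures converge entrywise to $K$. Then $M^K$ is perfect with canonical kernel $K$ if and only if $\rank(K-K^2)\le1$. In particular, this holds whenever $K$ is a projection.
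\end{Corollary}

The rank condition is not automatic. On $\X=\mathbb N$, the span of $e_j+(-1)^{n-j}e_{2n+1-j}$, $1\le j\le n$, has Pl\"ucker coordinates of one sign. The projections onto these spaces are sign-free and converge entrywise to the scalar operator $1/2$.

\begin{Corollary}\label{cor:sine}
The translation-invariant perfect measures on $\Z$ are exactly the discrete sine processes, with kernels $\sin(\phi(x-y))/(\pi(x-y))$, $0\le\phi\le\pi$.
\end{Corollary}

\subsection{Number rigidity}
A measure is \emph{number rigid} \cite{GP} if, for every window $W$, the number $\#(\omega\cap W)$ is almost surely a measurable function of $\omega\setminus W$. For a finitely supported real function $f$, set
\[
\En_K(f)=\frac12\sum_{x,y}|K(x,y)|^2\big(f(x)-f(y)\big)^2=\frac12\big\|[f,K]\big\|_2^2.
\]
The next theorem is what allows us to go beyond atomic measures.

\begin{Theorem}\label{thm:rigid}
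Let $K$ be sign-free. There are finitely supported functions $f_n\colon\X\to[0,1]$ such that $\En_K(f_n)\to0$ and, on each window, $f_n=1$ for all large $n$. If $K$ is also a projection, then $M^K$ is number rigid.
\end{Theorem}

\begin{Remark}
The deduction of rigidity from linear statistics of small variance is due to Ghosh and Peres \cite{GP}. Bufetov \cite{B16} constructed such statistics from decay estimates on the kernel. Here no estimate is assumed. We use instead an inequality for three adjacent windows, Proposition~\ref{prop:cross}. The general idea that non-negativity of a wave function limits the entanglement left after a measurement appears in \cite{H,LYZSH}.
\end{Remark}

\subsection{Jacobi operators and disjointness}
Given $b_x>0$ and $q_x\in\mathbb R$, consider the Jacobi operator
\[
(Dv)(x)=b_xv(x+1)+q_xv(x)+b_{x-1}v(x-1).
\]
Here $x\pm1$ are the neighbours of $x$, and the last term is absent at a minimal point.

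\begin{Theorem}\label{thm:jacobi}
Suppose that $D$ is essentially self-adjoint on finitely supported functions. Let $\mu\in\mathbb R$ and let $K$ be the spectral projection of $D$ for $(\mu,\infty)$. Then $M^K$ is $\Sym$-quasi-invariant, number rigid, and perfect with canonical kernel $K$.
\end{Theorem}

This covers discrete Schr\"odinger operators ($b_x=1$) with arbitrary potentials. It also covers the non-degenerate $z$-measures and the gamma kernel measures, whose kernels have this form \cite{O08}. Quasi-invariance was proved for the gamma kernel in \cite{O11} and for a class of integrable kernels in \cite{B18}. We assume no integrable form.

Olshanski's method for comparing perfect measures \cite{O20} now applies to all these processes.

\begin{Corollary}\label{cor:dichotomy}
Let $K$ and $\widetilde K$ be sign-free projections whose DPPs are $\Sym$-quasi-invariant, for example any two projections from Theorem~\ref{thm:jacobi}. If $K-\widetilde K$ is Hilbert--Schmidt and $\widetilde K\colon\operatorname{Ran}K\to\operatorname{Ran}\widetilde K$ has Fredholm index zero, then $M^K$ and $M^{\widetilde K}$ are equivalent. Otherwise they are mutually singular.
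\end{Corollary}

We use this to answer a question posed in the introduction of \cite{O11}.

\begin{Theorem}\label{thm:gamma}
Gamma kernel measures with distinct unordered parameters $\{z,z'\}$ are mutually singular.
\end{Theorem}

\subsection*{Organization}
Section~\ref{sec:windows} describes $\varphi_K$ and $\varphi^M$ on a window. Section~\ref{sec:cross} constructs the functions in Theorem~\ref{thm:rigid}. In Section~\ref{sec:main} we complete the proofs of Theorems~\ref{thm:rigid} and~\ref{thm:main}. Section~\ref{sec:appl} proves Theorem~\ref{thm:jacobi} and Corollaries~\ref{cor:sine} and~\ref{cor:dichotomy}. The gamma kernel is treated in Appendix~\ref{sec:gamma}.

\section{States on a window}\label{sec:windows}

\subsection{Quasi-free density matrices}\label{sec:density}
From $\Tr\Lambda(X)=\det(1+X)$ and the multiplicativity of $\Lambda$, we get
\begin{align}
\Tr\rho[G]\Lambda(X)&=\det\big(1+G(X-1)\big),\label{eq:gen}\\
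\Tr\rho[G]\rho[G']&=2^{-|U|}\det\big(1+(1-2G)(1-2G')\big).\label{eq:overlap}
\end{align}
The exterior powers of $\ell^2(U)$ are inequivalent irreducible modules of the general linear group. The operators $\Lambda(X)$ therefore span all degree-preserving operators on $\F_U$. So \eqref{eq:gen} characterizes $\rho[G]$ among these operators, and shows that it is polynomial in $G$.

If $0\le G\le1$ has eigenvalues $\lambda_i$ and orthonormal eigenvectors $v_i$, then $\rho[G]$ has eigenvectors $\bigwedge_{i\in I}v_i$ with eigenvalues
\begin{equation}\label{eq:eigen}
\prod_{i\in I}\lambda_i\prod_{i\notin I}(1-\lambda_i).
\end{equation}

Let $W$ be a window. The gauge-invariant part of the CAR algebra of $W$ is the algebra of degree-preserving operators on $\F_W$. It is spanned by the matrix units $E^W_{\alpha\beta}\colon e_\beta\mapsto e_\alpha$ with $|\alpha|=|\beta|$. The union of these algebras is dense in $\A$, and $\varphi_K(E^W_{\beta\alpha})=\rho[K_W](\alpha,\beta)$.

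If $V\supset W$ is a larger window, no point of $V\setminus W$ lies between two points of $W$. Hence no signs occur in the embedding:
\begin{equation}\label{eq:consistent}
E^W_{\alpha\beta}=\sum_{\gamma\subset V\setminus W}E^V_{\alpha\cup\gamma,\beta\cup\gamma},\qquad
\rho[K_W](\alpha,\beta)=\sum_{\gamma\subset V\setminus W}\rho[K_V](\alpha\cup\gamma,\beta\cup\gamma).
\end{equation}

\subsection{The state of a measure}
For $\alpha\subset W$, let $m_\alpha$ be the conditional probability under $M$ that $\omega\cap W=\alpha$, given $\omega\setminus W$.

\begin{Lemma}\label{lem:hellinger}
If $|\alpha|=|\beta|$, then $\varphi^M(E^W_{\alpha\beta})=\int\sqrt{m_\alpha m_\beta}\,dM$.
\end{Lemma}

\begin{proof}
A permutation $g$ of $W$ acts by $p(g)e_\gamma=e_{g\gamma}$; see the proof of \cite[Proposition~3.4]{K21}. Choosing $g$ with $g\beta=\alpha$, we have $E^W_{\alpha\beta}=\chi_{\{\omega\cap W=\alpha\}}\,p(g)$.

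Let $\widetilde M_{\rm out}$ be the law of $\zeta=\omega\setminus W$ under $\widetilde M$. Let $u_\gamma(\zeta)$ and $w_\gamma(\zeta)$ be the densities of $M$ and $\widetilde M$ with respect to the product of the counting measure in $\gamma\subset W$ and $\widetilde M_{\rm out}$. By quasi-invariance, $w_\alpha$ and $w_\beta$ vanish on the same set up to a null set. Integrating over its complement, we obtain from \eqref{eq:state}
\[
\varphi^M(E^W_{\alpha\beta})=\int\sqrt{\frac{u_\alpha}{w_\alpha}}\sqrt{\frac{u_\beta}{w_\beta}}\sqrt{\frac{w_\beta}{w_\alpha}}\;w_\alpha\,d\widetilde M_{\rm out}=\int\sqrt{u_\alpha u_\beta}\,d\widetilde M_{\rm out}.
\]
Since $u_\alpha=m_\alpha\sum_\gamma u_\gamma$, the claim follows.
\end{proof}

\subsection{Example: Schur measures}\label{sec:schur}
Let $M$ be a Schur measure as in \cite{K21}. By \cite[Proposition~3.7]{K21}, the vector $\sum_\omega M(\omega)^{1/2}e_\omega$ in the infinite wedge space defines a quasi-free state of the CAR algebra. This state is gauge-invariant because the vector has charge zero. It is pure because the representation is irreducible. Its kernel $K$ is therefore a projection. Each $E^W_{\alpha\beta}$ sends a vector $e_\omega$ either to zero or to another basis vector, so $K$ is sign-free. Theorem~\ref{thm:main} thus applies, whether or not $M$ is quasi-invariant.

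\section{A crossing inequality and its consequences}\label{sec:cross}

In this section $K$ is sign-free. For disjoint sets $A,B\subset\X$, put
\[
\nu(A,B)=\sum_{x\in A,\ y\in B}|K(x,y)|^2.
\]
Since $K^2\le K$, we have
\begin{equation}\label{eq:atom}
\nu(\{x\},\X\setminus\{x\})\le K(x,x)-K(x,x)^2\le\tfrac14.
\end{equation}

\subsection{Three adjacent windows}

\begin{Proposition}\label{prop:cross}
Let a window $W$ be the union of three consecutive windows $A<C<B$. Then
\[
1\le 2e^{-4\nu(A,B)}+e^{-2\nu(C,\X\setminus W)}.
\]
In particular, $\nu(A,B)$ and $\nu(C,\X\setminus W)$ cannot both exceed $1/2$.
\end{Proposition}

The proof splits a partial trace according to the parity of the number of points in $C$. This device comes from the computation of the entanglement of two disjoint blocks in spin chains \cite{FC,CTC}. We combine it with entrywise non-negativity.

\begin{proof}
Let $U=A\cup B$. Let $\theta$ be the diagonal matrix equal to $-1$ on $A$ and $1$ on $B$, and let $\Theta=\Lambda(\theta)$. For $j=0,1$, define an operator on $\F_U$ by
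\[
\sigma_j(\delta,\delta')=\sum_{\gamma\subset C,\ |\gamma|\equiv j\ (\mathrm{mod}\ 2)}\rho[K_W](\delta\cup\gamma,\delta'\cup\gamma),\qquad\delta,\delta'\subset U.
\]
Each $\sigma_j$ preserves the degree, is positive semidefinite, and has non-negative entries. Put
\[
\tau_\pm=\sigma_0\pm\Theta\sigma_1\Theta,\qquad Z_1=\Tr\tau_+^2,\qquad Z_2=\Tr\tau_+\Theta\tau_+\Theta,\qquad Z_3=\Tr\tau_-^2.
\]

\emph{Step 1: positivity.} The operator $\Theta$ is diagonal with entries $\pm1$. Entrywise non-negativity therefore gives
\[
Z_1-Z_3=4\Tr\sigma_0\Theta\sigma_1\Theta\le4\Tr\sigma_0\sigma_1.
\]
Positive semidefiniteness gives
\[
Z_2=\Tr\sigma_0\Theta\sigma_0\Theta+\Tr\sigma_1\Theta\sigma_1\Theta+2\Tr\sigma_0\sigma_1\ge2\Tr\sigma_0\sigma_1.
\]
Hence
\begin{equation}\label{eq:Z}
Z_1\le2Z_2+Z_3.
\end{equation}

\emph{Step 2: determinant formulas.} For $\delta\subset U$ and $\gamma\subset C$, we have $e_{\delta\cup\gamma}=(-1)^{|\delta\cap A||\gamma|}e_\delta\wedge e_\gamma$. Consequently, for every matrix $X$ on $\ell^2(U)$,
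\[
\Tr\tau_\pm\Lambda(X)=\Tr\rho[K_W]\Lambda\big(X\oplus(\pm1_C)\big).
\]
With the upper sign, \eqref{eq:gen} shows that $\tau_+=\rho[K_U]$. Put $S=1-2K_W$, a self-adjoint contraction, and $S'=\theta S_U\theta$. By \eqref{eq:overlap},
\[
Z_1=2^{-|U|}\det(1+S_U^2)=2^{-|U|}|\det(S_U+i)|^2>0,\qquad Z_2=2^{-|U|}\det(1+S_US').
\]
With the lower sign, and for invertible $S_C$, formula \eqref{eq:gen} gives
\[
\Tr\tau_-\Lambda(X)=\det\begin{pmatrix}1+K_U(X-1)&-2K_{UC}\\ K_{CU}(X-1)&S_C\end{pmatrix}=\det S_C\,\det\big(1+G(X-1)\big),
\]
where $G=K_U+2K_{UC}S_C^{-1}K_{CU}$. Thus $\tau_-=(\det S_C)\rho[G]$. Since $1-2G=S_U-S_{UC}S_C^{-1}S_{CU}$, formula \eqref{eq:overlap} yields
\[
Z_3=2^{-|U|}\left|\det\begin{pmatrix}S_U+i&S_{UC}\\ S_{CU}&S_C\end{pmatrix}\right|^2=Z_1|\det T|^2,\qquad T=S_C-S_{CU}(S_U+i)^{-1}S_{UC}.
\]
This computation is valid for any Hermitian matrix $K_W$ with invertible $S_C$. By continuity, the result also holds when $S_C$ is singular.

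\emph{Step 3: the bound on $Z_2$.} Set
\[
Y_1=(1+S_U^2)^{-1/2}(1+S_US')(1+S'^2)^{-1/2},\qquad Y_2=(1+S_U^2)^{-1/2}(S'-S_U)(1+S'^2)^{-1/2}.
\]
Expanding the products gives $Y_1^*Y_1+Y_2^*Y_2=1$. We have $\det Y_1=Z_2/Z_1$, because $S'$ is conjugate to $S_U$. Also $\|Y_2\|_2^2\ge\frac14\|S'-S_U\|_2^2=8\nu(A,B)$. Therefore
\[
(Z_2/Z_1)^2=\det(1-Y_2^*Y_2)\le e^{-8\nu(A,B)}.
\]

\emph{Step 4: the bound on $Z_3$.} Let $\iota\colon\ell^2(C)\to\ell^2(W)=\ell^2(U)\oplus\ell^2(C)$ be the inclusion, and let $\Delta=(1-S^2)^{1/2}$. For $v\in\ell^2(C)$, put
\[
Qv=(u,v),\qquad u=-(S_U+i)^{-1}S_{UC}v.
\]
Then $SQv=(-iu,Tv)$, so $\|\Delta Qv\|^2=\|v\|^2-\|Tv\|^2$. It follows that
\[
|\det T|^2=\det\big(1-(\Delta Q)^*\Delta Q\big)\le e^{-\|\Delta Q\|_2^2}.
\]
Next, $(S+i)Q=\iota(T+i)$. Since $\|(S+i)Qv\|\ge\|Qv\|\ge\|v\|$, the inverse of $T+i$ exists and is a contraction. Hence $\Delta\iota=(S+i)\Delta Q(T+i)^{-1}$, and
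\[
2\|\Delta Q\|_2^2\ge\|\Delta\iota\|_2^2=4\sum_{x\in C}\Big(K(x,x)-\sum_{y\in W}|K(x,y)|^2\Big)\ge4\nu(C,\X\setminus W).
\]
The last inequality uses $K^2\le K$. Thus $Z_3/Z_1\le e^{-2\nu(C,\X\setminus W)}$.

Dividing \eqref{eq:Z} by $Z_1$ proves the inequality. The last assertion follows from $2e^{-2}+e^{-1}<1$.
\end{proof}

\subsection{Functions of small energy}\label{sec:energy}
For windows $I\subset I'$, write $c(I,I')=\nu(I,\X\setminus I')$. This quantity increases with $I$ and decreases with $I'$.

\begin{Lemma}\label{lem:split}
For any windows $I\subset I'$, there is a window $J$ with $I\subset J\subset I'$ such that
\[
\max\{c(I,J),\,c(J,I')\}\le c(I,I')+\tfrac32.
\]
\end{Lemma}

\begin{proof}
Split the part of $I'$ to the right of $I$ as $C_+\cup B_+$. Here $C_+$ is the longest initial segment, possibly empty, with $\nu(C_+,\X\setminus I')\le3/4$. If $B_+\ne\varnothing$, then maximality and \eqref{eq:atom} give $\nu(C_+,\X\setminus I')>1/2$. Proposition~\ref{prop:cross} for $I<C_+<B_+$ then gives $\nu(I,B_+)\le1/2$. This bound is trivial if $B_+=\varnothing$.

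Define $C_-$ and $B_-$ symmetrically on the left, and take $J=C_-\cup I\cup C_+$. Then
\begin{align*}
c(I,J)&=c(I,I')+\nu(I,B_-\cup B_+)\le c(I,I')+1,\\
c(J,I')&=c(I,I')+\nu(C_-\cup C_+,\X\setminus I')\le c(I,I')+\tfrac32.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{lem:capacity}
For every window $W$, there is a finitely supported $f\colon\X\to[0,1]$ with $f=1$ on $W$ and $\En_K(f)\le7$.
\end{Lemma}

\begin{proof}
Take $I_0=W$, and a window $I_1\supset W$ so large that $c(I_0,I_1)\le1/2$. Repeated use of Lemma~\ref{lem:split} gives an increasing family of windows $I_t$, indexed by the dyadic numbers in $[0,1]$, with
\[
c\big(I_{j2^{-n}},I_{(j+1)2^{-n}}\big)\le\tfrac12+\tfrac32n.
\]
For other $t$, let $I_t$ be the union of the $I_s$ with dyadic $s<t$. Any interval $[s,t]$ with $s<t$ contains a dyadic interval of length $2^{-n}$ with $n\le2+\log_2\frac1{t-s}$. By monotonicity,
\[
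c(I_s,I_t)\le\frac72+\frac32\log_2\frac1{t-s}.
\]
Put $f=\int_0^1\chi_{I_t}\,dt$. For $x,y\in\X$, consider the pairs $s<t$ with $x\in I_s$ and $y\notin I_t$. Up to a null set, they form the triangle $1-f(x)<s<t<1-f(y)$, whose area is $\frac12(f(x)-f(y))_+^2$. Hence
\[
\En_K(f)=2\iint_{0<s<t<1}c(I_s,I_t)\,ds\,dt\le\frac72+\frac9{4\log2}<7.\qedhere
\]
\end{proof}

We can now prove the first assertion of Theorem~\ref{thm:rigid}. Apply Lemma~\ref{lem:capacity} to windows $W_n\uparrow\X$ and call the resulting functions $h_n$. The commutators $[h_n,K]$ are bounded in the Hilbert--Schmidt norm and tend to zero entrywise. They therefore tend to zero weakly in the Hilbert--Schmidt space. By Mazur's lemma, some finite convex combination $f_n$ of $h_n,h_{n+1},\dots$ satisfies $\En_K(f_n)<1/n$. This function equals $1$ on $W_n$, as required.

\section{Classification of perfect measures}\label{sec:main}

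\subsection{The number of points in a window}
The following lemma completes the proof of Theorem~\ref{thm:rigid}.

\begin{Lemma}\label{lem:two}
Let $K$ be sign-free with $\rank(K-K^2)\le1$, and let $W$ be a window. There is a measurable function $Y$ of $\omega\setminus W$ such that $\#(\omega\cap W)+Y\in\{0,1\}$ almost surely under $M^K$. If $K$ is a projection, $Y$ can be chosen so that this sum is almost surely zero.
\end{Lemma}

\begin{proof}
Under the DPP of a projection $P$, the statistic $\sum_xf(x)\omega(x)$ has variance $\En_P(f)$. Take $f_n$ from Section~\ref{sec:energy}.

If $K=P$ is a projection, then
\[
L_n(\omega)=\sum_xf_n(x)\big(\omega(x)-P(x,x)\big)
\]
tends to zero in $L^2(M^P)$, and hence almost surely along a subsequence.

Otherwise, $K=P+tuu^*$, where $P$ is a projection, $u$ is a unit vector in its kernel, and $0<t<1$. Put $P'=P+uu^*$. Minors are affine along rank-one perturbations, so $M^K=(1-t)M^P+tM^{P'}$. Since
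\[
\|[f_n,uu^*]\|_2\le2\|(1-f_n)u\|\to0,
\]
both $\En_P(f_n)$ and $\En_{P'}(f_n)$ tend to zero. The mean of $L_n$ is $0$ under $M^P$, and it is $\sum_xf_n(x)|u(x)|^2\to1$ under $M^{P'}$. Along a subsequence, $L_n$ thus converges $M^K$-almost surely to a limit in $\{0,1\}$.

In both cases, $L_n-\#(\omega\cap W)$ depends only on $\omega\setminus W$ for large $n$. Let $Y$ be its limit along the subsequence.
\end{proof}

\subsection{Conditional density matrices}
We next use a density matrix version of the martingale of conditional kernels studied in \cite{BQS}. Fix a window $W$ and let
\[
\mathcal R_W=\{\rho[G]\,|\,0\le G\le1\text{ on }\ell^2(W)\}.
\]
This is a compact set.

\begin{Lemma}\label{lem:conditional}
Let $K$ be sign-free. There is a measurable function $R$ of $\omega\setminus W$, with values in $\mathcal R_W$, such that $\int R\,dM^K=\rho[K_W]$ and, almost surely,
\[
R(\alpha,\beta)\ge0,\qquad R(\alpha,\alpha)=m_\alpha\qquad\text{for all }\alpha,\beta\subset W.
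\]
\end{Lemma}

\begin{proof}
For a window $V\supset W$ and $\gamma\subset V\setminus W$, consider the block
\[
R_{V,\gamma}(\alpha,\beta)=\rho[K_V](\alpha\cup\gamma,\beta\cup\gamma),\qquad\alpha,\beta\subset W.
\]
It is positive semidefinite, and its trace is the probability that $\omega\cap(V\setminus W)=\gamma$. In particular, it vanishes if this probability is zero. We claim that otherwise $R_{V,\gamma}/\Tr R_{V,\gamma}\in\mathcal R_W$.

Suppose first that $0<K_V<1$, and put $L=K_V(1-K_V)^{-1}$. The Schur complement $L'=L_W-L_{W\gamma}L_\gamma^{-1}L_{\gamma W}$ is positive. For $|\alpha|=|\beta|$,
\[
\det L_{\alpha\cup\gamma,\beta\cup\gamma}=\det L_\gamma\,\det L'_{\alpha\beta}.
\]
No sign occurs: as $W$ is an interval, the permutations moving the rows and the columns of $\gamma$ to the front have the same parity. The normalized block is therefore $\rho[L'(1+L')^{-1}]$. This computation does not use the sign-free condition. The claim for general $K_V$ follows by approximation and the compactness of $\mathcal R_W$.

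Now take windows $V_n\uparrow\X$ containing $W$. Let $R_n(\omega)$ be the normalized block for $V_n$ and $\gamma=\omega\cap(V_n\setminus W)$. By \eqref{eq:consistent}, $R_n$ is a bounded martingale with mean $\rho[K_W]$. Its entries are non-negative. Its diagonal is the conditional law of $\omega\cap W$ given $\omega\cap(V_n\setminus W)$. The almost sure limit $R$ has all the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Sufficiency}
Let $K$ be sign-free with $\rank(K-K^2)\le1$. Fix a window $W$ and write $R=\rho[G]$ as in Lemma~\ref{lem:conditional}. If $G$ has $r$ eigenvalues in $(0,1)$, then \eqref{eq:eigen} shows that the conditional law of $\#(\omega\cap W)$ charges exactly $r+1$ values. Lemma~\ref{lem:two} gives $r\le1$ almost surely.

By \eqref{eq:eigen} again, $R$ has rank at most one on each exterior power. It is also positive semidefinite with non-negative entries. Hence
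\[
R(\alpha,\beta)=\sqrt{R(\alpha,\alpha)R(\beta,\beta)}=\sqrt{m_\alpha m_\beta},\qquad|\alpha|=|\beta|.
\]
Integrating and using Lemma~\ref{lem:hellinger}, we see that $\varphi_K$ and $\varphi^{M^K}$ agree on every $E^W_{\alpha\beta}$. They are therefore equal.

\subsubsection{Necessity}
Suppose that $\varphi_K=\varphi^M$. Lemma~\ref{lem:hellinger} shows that $K$ is sign-free.

An operator commuting with $\T^{\widetilde M}(\A)$ commutes with all multiplication operators, so it is itself one. The commutant of $\T^{\widetilde M}(\A)$ is thus abelian. The same holds for every subrepresentation, and in particular for the GNS representation of $\varphi_K$.

Assume that $\rank(K-K^2)\ge2$. For some $\varepsilon>0$, the spectral subspace of $K$ for $[\varepsilon,1-\varepsilon]$ contains orthonormal vectors $w_1,w_2$. We use the standard doubling (cf.\ \cite{A})
\[
P=\begin{pmatrix}K&\Delta\\ \Delta&1-K\end{pmatrix},\qquad\Delta=(K-K^2)^{1/2},
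\]
which is a projection on $\ell^2(\X)\oplus\ell^2(\X)$. Let $\Phi$ be the cyclic vector of its quasi-free state on the CAR algebra of the doubled space. Write $a(\cdot)$ and $b(\cdot)$ for the annihilation operators of the two summands. Then $\mathcal H_0=\overline{\A\Phi}$ carries the GNS representation of $\varphi_K$.

The vector $\Phi$ is killed by the annihilation operators of vectors in $\ker P$ and by the creation operators of vectors in $\operatorname{Ran}P$. Put $w_j'=K^{-1}\Delta w_j$ and $w_j''=(1-K)^{-1}\Delta w_j$, with inverses taken on the spectral subspace above. Then $(-w_j',w_j)\in\ker P$ and $(w_j'',w_j)\in\operatorname{Ran}P$. Thus
\[
b(w_j)\Phi=a(w_j')\Phi,\qquad b^*(w_j)\Phi=-a^*(w_j'')\Phi.
\]
The operator $N=b^*(w_1)b(w_2)$ commutes with $\A$, and $N\Phi=a(w_2')a^*(w_1'')\Phi\in\mathcal H_0$. So $N$ restricts to an element of the commutant on $\mathcal H_0$. We have $N^2=0$, and an abelian von Neumann algebra has no non-zero nilpotent element. Hence $N\Phi=0$. However, Wick's formula gives
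\[
\|N\Phi\|^2=(w_1,Kw_1)\,(w_2,(1-K)w_2)+|(w_1,Kw_2)|^2\ge\varepsilon^2.
\]
This contradiction proves the rank condition.

Finally, a perfect measure determines the state $\varphi^M$ and hence its canonical kernel. This gives the bijection. \qed

\section{Jacobi operators and stationary measures}\label{sec:appl}

We use twice the following form of the Perron--Frobenius argument. Let a real symmetric matrix have non-negative off-diagonal entries and a simple largest eigenvalue. Then the corresponding eigenvector can be chosen non-negative, because taking absolute values does not decrease the Rayleigh quotient.

\subsection{Proof of Theorem \ref{thm:jacobi}}

\subsubsection{Perfectness and rigidity}
Let $D_n$ be the truncations of $D$ to windows $W_n\uparrow\X$, extended by zero. They converge to $D$ on a core, hence in the strong resolvent sense. Their spectral projections for $(\mu',\infty)$ therefore converge strongly whenever $\mu'$ is not an eigenvalue of $D$ \cite[Section~VIII.7]{RS}. Let $\mu'\downarrow\mu$ and pass to a diagonal subsequence. We obtain projections $K_n$ on $\ell^2(W_n)$ converging entrywise to $K$. The range of $K_n$ is spanned by the eigenvectors of $D_n$ on $\ell^2(W_n)$ for its $k_n$ largest eigenvalues, for some $k_n$.

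Let $\psi$ be the normalized exterior product of these eigenvectors, so that $\rho[K_n]=\psi\psi^*$. A finite Jacobi matrix has simple spectrum. Hence $\psi$ belongs to the simple largest eigenvalue $\lambda$ of
\[
H=\sum_{y,y+1\in W_n}b_y(a_y^*a_{y+1}+a_{y+1}^*a_y)+\sum_{y\in W_n}q_ya_y^*a_y
\]
on $\bigwedge^{k_n}\ell^2(W_n)$. An off-diagonal entry $H(\omega,\omega')$ equals $b_y$ if the transposition of $y$ and $y+1$ takes $\omega$ to $\omega'$, and all other off-diagonal entries vanish. We may thus take $\psi\ge0$.

By \eqref{eq:consistent} and passage to the limit, $K$ is sign-free. Theorems~\ref{thm:main} and~\ref{thm:rigid} give perfectness and rigidity.

\subsubsection{Quasi-invariance}
It suffices to treat the transposition $s$ of two neighbours $x$ and $x+1$. The operator $p(s)$ commutes with every term of $H$ that involves neither point. So $\|H-p(s)Hp(s)\|\le C$, with $C$ independent of $n$.

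Fix $0<\varepsilon\le1$ and put $\eta=\psi-\varepsilon p(s)\psi$. Then
\[
(\eta,(\lambda-H)\eta)=\varepsilon^2\big(\psi,(H-p(s)Hp(s))\psi\big)\le C\varepsilon^2.
\]
Since $(|\eta|,H|\eta|)\le\lambda\|\eta\|^2$, it follows that
\begin{equation}\label{eq:sign}
\sum_{\omega\ne\omega'}H(\omega,\omega')\big(|\eta(\omega)\eta(\omega')|-\eta(\omega)\eta(\omega')\big)\le C\varepsilon^2.
\end{equation}
Every term of this sum is non-negative.

Let $\mathcal B=\{\omega\,|\,\psi(s\omega)<\varepsilon\psi(\omega)/2\}$. For $\omega\in\mathcal B$, we have $s\omega\ne\omega$, $\eta(\omega)\ge\psi(\omega)/2$ and $\eta(s\omega)\le-\varepsilon\psi(\omega)/2$. The pair $(\omega,s\omega)$ thus contributes at least $b_x\varepsilon\psi(\omega)^2/2$ to \eqref{eq:sign}. Hence $M^{K_n}(\mathcal B)\le2C\varepsilon/b_x$. Outside $\mathcal B$, we have $\psi(\omega)^2\le4\varepsilon^{-2}\psi(s\omega)^2$. Every event $E$ therefore satisfies
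\[
M^{K_n}(E)\le2C\varepsilon/b_x+4\varepsilon^{-2}M^{K_n}(sE).
\]
This inequality passes to $M^K$ for events depending on finitely many sites. It extends to Borel sets by approximation in the measure $M^K+{}^sM^K$. Letting $\varepsilon\to0$, we find that $M^K(sE)=0$ implies $M^K(E)=0$. \qed

\subsection{Proof of Corollary \ref{cor:dichotomy}}
We follow the argument of \cite{O20}. The constant function is cyclic for $\T^{M^K}$. By Theorem~\ref{thm:main}, $\T^{M^K}$ is thus the GNS representation of $\varphi_K$, and similarly for $\widetilde K$.

For projections, these GNS representations of $\A$ are irreducible, and they are equivalent exactly under the stated Hilbert--Schmidt and index conditions \cite[\S3]{SV}; see also \cite[Section~9]{O20}. By \cite[Section~2]{O20}, irreducibility of $\T^M$ means that $M$ is ergodic, and equivalence of two such representations means equivalence of the measures. Two ergodic quasi-invariant measures that are not equivalent are mutually singular. \qed

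\subsection{Proof of Corollary \ref{cor:sine}}
The sine processes are perfect by \cite{O20}, or by Theorem~\ref{thm:jacobi} with $b_x=1$ and $q_x=0$.

Conversely, let $K$ be the canonical kernel of a translation-invariant perfect measure. By Lemma~\ref{lem:hellinger}, $K$ is real and translation-invariant. The Fourier multiplier $K-K^2$ has finite rank, so it vanishes. The symbol of $K$ is therefore the indicator of a symmetric set $E\subset[-\pi,\pi]$. Write $2\phi$ for the measure of $E$.

Let $W=\{1,\dots,n\}$. Let $V_n$ be the real spectral subspace of $K_W$ for the eigenvalues above $1/2$, and let $k_n=\dim V_n$. Then
\[
|k_n-\phi n/\pi|\le2\Tr(K_W-K_W^2)=2\sum_{m\in\Z}\min(|m|,n)K(0,m)^2=o(n).
\]
By \eqref{eq:eigen}, the exterior product of a basis of $V_n$ belongs to the simple largest eigenvalue of $\rho[K_W]$ in degree $k_n$. Hence the Pl\"ucker coordinates of $V_n$ have one sign. By a theorem of Gantmacher and Krein \cite[Chapter~V]{GK}, a non-zero vector in such a subspace has fewer than $k_n$ sign changes.

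Take $\theta\in E\cap(0,\pi)$ such that $\theta/\pi$ is irrational and the Fej\'er means of $\chi_E$ at $\theta$ tend to $1$. Almost every point of $E\cap(0,\pi)$ has these properties. The vector $v=(\cos\theta x)_{x\in W}$ then satisfies $(v,(1-K_W)v)=o(n)$. Its projection $v'$ onto $V_n$ thus satisfies $\|v-v'\|^2=o(n)$.

By equidistribution, $v$ and $v'$ have the same sign at all but $o(n)$ sites. So $v'$ has at least $\theta n/\pi-o(n)$ sign changes, which forces $\theta\le\phi$. Therefore $E=[-\phi,\phi]$ up to a null set. \qed

\appendix
\section{Gamma kernel measures}\label{sec:gamma}

\subsection{Definition and asymptotics}
Let $\X=\Z+\frac12$. The parameters $z,z'$ are either non-real and conjugate, or real and in the same interval $(j,j+1)$ with $j\in\Z$. Put
\[
d=z-z',\qquad\sigma=z+z'\in\mathbb R,\qquad\kappa=\sin\pi z\,\sin\pi z'>0.
\]
The gamma kernel of \cite{BO05} is
\[
K(x,y)=\frac{\kappa}{\pi\sin\pi d}\,\frac{P(x)/P(y)-P(y)/P(x)}{x-y},\qquad
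P(x)=\frac{\Gamma(z+x+\frac12)}{\sqrt{\Gamma(z+x+\frac12)\Gamma(z'+x+\frac12)}}.
\]
With $\Psi=\Gamma'/\Gamma$, its diagonal is
\[
r(x)=\frac{\kappa}{\pi\sin\pi d}\Big(\Psi(z+x+\tfrac12)-\Psi(z'+x+\tfrac12)\Big).
\]
At $d=0$, all formulas are understood as limits. In particular, in that case
\[
(x-y)K(x,y)=\kappa\pi^{-2}\big(\Psi(z+x+\tfrac12)-\Psi(z+y+\tfrac12)\big).
\]
The operator $K$ is the spectral projection for $(0,\infty)$ of the essentially self-adjoint Jacobi operator with $b_x=\big((z+x+\frac12)(z'+x+\frac12)\big)^{1/2}$ and $q_x=-2x-\sigma$. For these facts, see \cite{O08} and \cite[Section~1]{O11}.

By Stirling's formula and the reflection formula,
\[
P(x)\sim x^{d/2}\quad(x\to+\infty),\qquad P(y)\sim(-1)^{y+1/2}\frac{\sqrt\kappa}{\sin\pi z}\,|y|^{d/2}\quad(y\to-\infty).
\]
Let $x\to+\infty$ and $y\to\pm\infty$, with $t=\frac12\log(x/|y|)$ in a compact set. Then, uniformly,
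\begin{equation}\label{eq:tail}
|(x-y)K(x,y)|=|F_\pm(t)|+o(1),
\end{equation}
where
\[
F_+(t)=\frac{2\kappa\sinh(td)}{\pi\sin\pi d},\qquad
F_-(t)=\frac{\sqrt\kappa}\pi\left(\cos\frac{\pi\sigma}2\,\frac{\cosh(td)}{\cos(\pi d/2)}+\sin\frac{\pi\sigma}2\,\frac{\sinh(td)}{\sin(\pi d/2)}\right).
\]
For $d=0$, \eqref{eq:tail} follows from $\Psi(u)=\log u+o(1)$ as $u\to+\infty$ and $\Psi(u)=\Psi(1-u)-\pi\cot\pi u$.

\subsection{Proof of Theorem \ref{thm:gamma}}
Let $K$ and $\widetilde K$ be gamma kernels whose measures are not mutually singular. By Corollary~\ref{cor:dichotomy}, the measures are equivalent and $K-\widetilde K$ is Hilbert--Schmidt.

Suppose that $|F_\pm|$ and $|\widetilde F_\pm|$ differ at some point, for either choice of sign. By \eqref{eq:tail}, there is $c>0$ such that, for every large $x$, at least $cx$ sites $y$ satisfy $|K(x,y)-\widetilde K(x,y)|\ge c/x$. This contradicts square summability. These functions are real analytic, so each of $\widetilde F_+$, $\widetilde F_-$ equals its counterpart up to a constant sign.

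Now
\[
F_+(t)=\frac{2\kappa d}{\pi\sin\pi d}\Big(t+\frac{d^2t^3}6+\cdots\Big),\qquad\frac{d}{\sin\pi d}>0.
\]
Hence $\tilde d^2=d^2$ and $\tilde\kappa=\kappa$. The values $F_-(0)$ and $F_-'(0)$ then determine $(\cos\frac{\pi\sigma}2,\sin\frac{\pi\sigma}2)$ up to a common sign, so $\tilde\sigma-\sigma\in2\Z$. After exchanging $\tilde z$ and $\tilde z'$ if necessary, $(\tilde z,\tilde z')=(z+m,z'+m)$ with $m\in\Z$.

Such integer shifts were related to Palm measures in \cite{BuO}. We exclude $m\ne0$ directly. We have $\tilde r(x)=r(x+m)$, and
\[
r(x)-r(x+1)=\frac{\kappa d}{\pi\sin\pi d}\cdot\frac1{(z+x+\frac12)(z'+x+\frac12)}
\]
is positive and summable. Thus $\sum_x(r(x)-\tilde r(x))$ converges absolutely to $mc_0$, with $c_0>0$.

Take $f_n$ from Theorem~\ref{thm:rigid} for $K$. Since $K-\widetilde K$ is Hilbert--Schmidt, dominated convergence gives $\|[f_n,K-\widetilde K]\|_2\to0$. So $\En_{\widetilde K}(f_n)\to0$ as well. Consequently,
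\[
\sum_xf_n(x)\big(\omega(x)-r(x)\big)\qquad\text{and}\qquad\sum_xf_n(x)\big(\omega(x)-\tilde r(x)\big)
\]
tend to zero in probability under $M^K$ and $M^{\widetilde K}$, respectively. The measures are equivalent, so both tend to zero in probability under $M^K$. The second sum minus the first tends to $mc_0$. Therefore $m=0$. \qed

\end{document}
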